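\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bs}{\backslash}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Laz}{Laz}
\DeclareMathOperator{\Lie}{Lie}
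\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Cohomological Tamagawa numbers of linear groups]{A cohomological Tamagawa number formula\\ for all linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the cohomological Tamagawa number formula of Huber and Kings from anisotropic reductive groups to all connected linear algebraic groups over a number field. For this we attach to an arithmetic group of any $\Q$-rank a canonical integral cycle whose period is the covolume. For reductive groups the period at infinity can also be normalized by integral cohomology alone. The quotient of the classical by the cohomological Tamagawa number is then a positive integer, which generalizes the class number of a torus.
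\end{abstract}
\maketitle

\section*{Introduction}
The Tamagawa number $\tau(G)$ of a linear algebraic group is assembled from the local measures of a gauge form $\omega$. Huber and Kings \cite{HK} expressed these measures through periods. At a prime $p$ they use the Lazard isomorphism to compare $\omega$ with a generator of the top integral cohomology of a compact open subgroup. At infinity they compare it with the fundamental class of $\Gamma\bs G(\R)$, where $\Gamma$ is arithmetic. Their main theorem is the resulting formula $\tau(G)=c_\Gamma\tau^\coh(G,\Gamma)$ for reductive anisotropic $G$. Anisotropy is needed even to state it: otherwise $\Gamma\bs G(\R)$ is not compact and has no cohomology in top degree. This excludes, for instance, all split groups.

In the first section we remove both hypotheses. Theorem \ref{global} is a cohomological Tamagawa number formula for every connected linear algebraic group. The group may be isotropic, non-reductive or non-unimodular, and it may have rational characters. The manifold $\Gamma\bs G(\R)$ is replaced by a space $Y$, which for semisimple $G$ is the homotopy quotient of $G(\R)$ by the abstract group $G(\Q)$. The main point, Theorem \ref{cycle}, is that the fundamental chain of $\Gamma\bs G(\R)$ closes up canonically to an integral cycle of $Y$ with the same volume. Rationally it is enough to enlarge $\Gamma$ by inverting a single prime.

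The second section concerns reductive groups. We show that the integral cohomology of each component of $Y$ defines a lattice in Lie algebra cohomology. This gives a period at infinity which involves neither an arithmetic subgroup nor a compactification. With this period the formula becomes
\[ \tau(G)=c_K\,\tau^{\mathrm{int}}(G,K), \]
where $K$ is the level and $c_K$ is a positive integer, a mapping degree (Theorem \ref{integral}). With the period of \cite{HK} the corresponding quotient need not be an integer, even for anisotropic groups (Example \ref{eleven}). For a torus at maximal level, $c_K$ is the class number. For $\SL_2$ over an imaginary quadratic field $F$ it is the order of $K_2(\cO_F)$, up to powers of $2$ and $3$. We do not determine $c_K$ in general, and we prove no new case of the Bloch--Kato conjecture.

Cycles representing non-compact locally symmetric spaces were constructed for hyperbolic manifolds by Goncharov \cite{Go} and Neumann--Yang \cite{NY}, in rank one by Kuessner \cite{Ku}, and in $\Q$-rank one by Kim, Kim and Kuessner \cite{KKK}. Our construction has no restriction on the rank. It uses a homotopical version of Zucker's reductive Borel--Serre compactification \cite{Zu}, close to the one of Jansen \cite{Ja}, and the argument by which a central element kills the homology of a unipotent radical \cite{NS}. For general linear groups these two ideas were combined by Clausen and Jansen \cite{CJ}. That invariant forms survive in the cohomology of $S$-arithmetic and rational points of semisimple groups is due to Blasius--Franke--Grunewald \cite{BFG} and Borel--Yang \cite{BY}, whose results rest on automorphic forms. The first section is independent of this work; the second uses \cite{BY}.

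\section{Cohomological measures on linear groups}

\subsection{Notation}\label{notation}
Throughout, $G$ is a connected linear algebraic group over $\Q$ of dimension $d$, with Lie algebra $\g$. Groups over number fields are included by Weil restriction. We fix $0\neq\omega\in\bigwedge^d\g^\vee$ and view it as a left invariant form. It defines a left Haar measure $|\omega|_v$ on $G(\Q_v)$ at each place $v$.

Let $\chi_1,\dots,\chi_r$ be a basis of the characters of $G$ defined over $\Q$, and put
\[ M=\{g\in G(\R): |\chi_1(g)|=\dots=|\chi_r(g)|=1\},\qquad n=\dim M=d-r. \]
We write $\m$ for the Lie algebra of $M$. The equation $\omega=\omega_M\wedge d\log\chi_1\wedge\dots\wedge d\log\chi_r$ determines a left invariant $n$-form $\omega_M$ on $M$, by which we orient $M$. As $\delta=\det\mathrm{Ad}$ is a rational character, $M$ is unimodular.

Let $L(s)=\prod_pL_p(s)$ be the Artin $L$-function of the character module of $G_{\overline\Q}$, and let $L^*=\lim_{s\to1}(s-1)^rL(s)$. The Tamagawa measure on $G(\A)$ is
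\[ (L^*)^{-1}\,|\omega|_\infty\prod_pL_p(1)|\omega|_p. \]
Let $G(\A)^1$ be the kernel of $(\log|\chi_i|_\A)_i:G(\A)\to\R^r$, with the Haar measure for which the quotient measure on $\R^r$ is Lebesgue measure. Then $\tau(G)$ is the volume of $G(\Q)\bs G(\A)^1$, see \cite{Oe} Chapter I.

\begin{defn}
Let $G_f^1\subset G(\A_f)$ consist of all $(g_p)$ such that $|\chi(g_p)|_p=1$ for every $p$ and every character $\chi$ of $G$ defined over $\Q_p$. Put
\[ \Lambda=G(\Q)\cap G_f^1,\qquad h=[G(\A_f):G(\Q)G_f^1]. \]
\end{defn}
The subgroup $G_f^1$ is open and normal with abelian quotient, and it contains every compact subgroup. Hence $h$ is finite by \cite{PR} Theorem 5.1, and $\Lambda$ contains every arithmetic subgroup of $G(\Q)$. By the product formula $\Lambda\subset M$.

\begin{example}\label{extorus}
If $G$ is semisimple, then $M=G(\R)$, $\Lambda=G(\Q)$ and $h=1$. If $G$ is a torus, then $G_f^1$ is the maximal compact subgroup, $\Lambda$ is the group of units and $h$ is the class number.
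\end{example}

We fix a compact open subgroup $K=\prod_pK_p$ of $G(\A_f)$. Let $g_1,\dots,g_t$ represent the finite set $\Lambda\bs G_f^1/K$, and put $\Gamma_i=\Lambda\cap g_iKg_i^{-1}$. These groups are arithmetic.

\begin{lemma}\label{mass}
One has
\[ \tau(G)=\frac{h}{L^*}\Big(\sum_{i=1}^t\int_{\Gamma_i\bs M}\omega_M\Big)\prod_pL_p(1)|\omega|_p(K_p). \]
\end{lemma}
\begin{proof}
The projection $G(\A)^1\to G(\A_f)$ is onto with kernel $M$. So $G(\Q)(M\times G_f^1)$ is an open subgroup of index $h$ in the unimodular group $G(\A)^1$, and $\tau(G)$ is $h$ times the volume of $\Lambda\bs(M\times G_f^1)$. This space is the disjoint union of the sets $\Gamma_i\bs(M\times g_iK)$, and $\Gamma_i$ acts freely on $M$.
\end{proof}

\subsection{The period at infinity}
For a non-empty set $S$, let $E(S)$ be the realization of the contractible simplicial set $k\mapsto S^{k+1}$. For a subgroup $\Delta\subset\Lambda$, regarded as a discrete group, we form the homotopy quotient
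\[ Y_\Delta=\Delta\bs(E(\Lambda)\times M),\qquad Y=Y_\Lambda. \]
If $\Gamma$ is arithmetic, then $Y_\Gamma\simeq\Gamma\bs M$. The real cohomology of $Y_\Delta$ is the hypercohomology of $\Delta$ with values in the de Rham complex of $M$. The inclusion of left invariant forms therefore induces a ring homomorphism
\[ \cS:H^*(\m,\R)\to H^*(Y_\Delta,\R). \]
Following \cite{HK} we call it the \emph{Stokes map}.

\begin{defn}
A subgroup $\Delta\subset\Lambda$ is \emph{ample} if it contains an arithmetic subgroup and if for every cocharacter $\lambda:\mathbb{G}_m\to G^\der$ over $\Q$ there is a rational number $a>1$ with $\lambda(a)\in\Delta$.
\end{defn}

\begin{example}\label{oneprime}
The group $\Lambda$ is ample. So is $\Lambda\cap\big(G(\Q_\ell)\times\prod_{p\neq\ell}K_p\big)$ for any prime $\ell$. Indeed, the preimage of $\prod_{p\neq\ell}K_p$ under $\lambda$ contains an open subgroup of $\prod_{p\neq\ell}\Z_p^*$, hence a positive power of $\ell$.
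\end{example}

\begin{thm}\label{cycle}
Let $\Gamma\subset G(\Q)$ be arithmetic and let $C$ be a component of $\Gamma\bs M$.
\begin{enumerate}
\item There is a canonical class $[C]\in H_n(Y,\Z)$, carried by the component of $Y$ to which $C$ maps, such that
\[ \langle\cS(\omega_M),[C]\rangle=\int_C\omega_M. \]
If $C$ is compact, then $[C]$ is the image of its fundamental class.
\item If $\Delta\supset\Gamma$ is ample, the same holds in $H_n(Y_\Delta,\Q)$, compatibly with $Y_\Delta\to Y$.
\end{enumerate}
\end{thm}
The proof is given in Section \ref{construction}. Note that $\Gamma$ may have torsion.

\begin{defn}
The \emph{fundamental cycle} of $\Gamma$ is $[\Gamma]=\sum_C[C]\in H_n(Y,\Z)$. Its \emph{period} is
\[ \pi(\Gamma,\omega)=\langle\cS(\omega_M),[\Gamma]\rangle. \]
\end{defn}
For reductive anisotropic $G$ this is the period at infinity of \cite{HK}.

\begin{cor}\label{injective}
If $\Delta$ is ample, then $\cS$ embeds $H^*(\m,\R)$ into the cohomology of each component of $Y_\Delta$.
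\end{cor}
\begin{proof}
As $\m$ is unimodular, $H^*(\m,\R)$ satisfies Poincar\'e duality. So every non-zero homogeneous ideal contains $\omega_M$. By Theorem \ref{cycle} the kernel does not contain it.
\end{proof}

\begin{rem}
If $\Gamma\bs M$ is not compact, then $H^n(Y_\Gamma,\R)=0$. Thus one prime has to be inverted for a period to exist, and by Example \ref{oneprime} any one prime suffices.
\end{rem}

\subsection{Construction of the fundamental cycle}\label{construction}
In the next three lemmas $G$ is reductive. Parabolic subgroups are always defined over $\Q$. We write $N_P$ for the unipotent radical of $P$. Let $\cT$ be the simplicial complex whose $k$-simplices are the chains
\[ \sigma=(P_0\subsetneq\dots\subsetneq P_k) \]
of proper parabolic subgroups. The stabilizer of $\sigma$ in $\Delta$ is $\Delta_{P_0}=\Delta\cap P_0(\Q)$, and it fixes $\sigma$ pointwise.

Let $A_P$ be the identity component of the real points of the maximal $\Q$-split central torus of $(P\cap G^\der)/N_P$. The simple roots $\alpha$ of $P$ give coordinates $t_\alpha=\alpha(a)^{-1}\in(0,\infty)$ on $A_P$. Let $\overline A_P$ be the space where $t_\alpha=0$ is allowed. Fix a maximal compact subgroup $K_\infty\subset M$, and lift $A_P$ to the Levi subgroup of $P_\R$ which is stable under the Cartan involution of $K_\infty$. Let $P^1\subset P(\R)$ be the common kernel of the absolute values of the rational characters of $P$, and put $M_P=P^1K_\infty$. The Langlands decomposition gives a $P^1$-equivariant diffeomorphism
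\begin{equation}\label{langlands}
M_P\times A_P\cong M,\qquad (qk,a)\mapsto qak .
\end{equation}

The first lemma is the Borel--Serre construction \cite{BS}, carried out on the group instead of the symmetric space as in \cite{BJ}.

\begin{lemma}\label{corners}
The group $M$ is the interior of a manifold with corners $\overline M$, to which the action of $\Lambda$ extends, with the following properties.
\begin{enumerate}
\item Every arithmetic group acts freely and properly on $\overline M$ with compact quotient.
\item The inclusion $\partial\overline M\to\overline M$ is joined to the projection $\cT\times M\to M$ by a chain of $\Lambda$-equivariant weak equivalences.
\item The form $\omega_M$ extends smoothly to $\overline M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_P$ act on $M$ through the second factor of \eqref{langlands}. Intrinsically, $a$ sends $g$ to $a_gg$, where $a_g$ is the lift of $a$ attached to $gK_\infty g^{-1}$. Hence these actions commute with right translation by $K_\infty$, are compatible with inclusions of parabolic subgroups, and are permuted by $\Lambda$. They cover the geodesic actions on $X=M/K_\infty$. So the corners $M_P\times\overline A_P$ glue to a $\Lambda$-equivariant principal $K_\infty$-bundle $\overline M$ over the Borel--Serre space $\overline X$.

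By \cite{BS} Theorem 9.3 an arithmetic group $\Gamma$ acts properly and cocompactly on $\overline X$. An element fixing a point of the face $M_P$ lies in $\Gamma_P\subset P^1$, which acts freely on $M_P$. This proves (1).

The closed faces $\overline{M}_P=\bigcup_{Q\subset P}M_Q$ form a locally finite cover of $\partial\overline M$ by subcomplexes of a triangulation, and a non-empty intersection of closed faces is a closed face. Hence the homotopy colimit $B$ of the $\overline M_P$ maps to $\partial\overline M$ by a weak equivalence. The space $\overline X$ and its closed faces are contractible (\cite{BS} \S8), so each $\overline M_P\to\overline M$ is a weak equivalence. Thus $B\to\cT\times\overline M\leftarrow\cT\times M$ are weak equivalences. All these maps are equivariant and lie over $\overline M$, which gives (2).

In the coordinates \eqref{langlands} the usual formula for Haar measure reads
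\[ \omega_M=\det(\mathrm{Ad}\,a\mid\Lie N_P)^{-1}\,\omega_P\wedge\bigwedge_\alpha\frac{dt_\alpha}{t_\alpha} \]
with a smooth form $\omega_P$ on $M_P$. The first factor is $\prod t_\alpha^{m_\alpha}$ with integers $m_\alpha\geq1$. This proves (3).
\end{proof}

We now collapse the unipotent radicals in the boundary. For a parabolic subgroup $P$, possibly equal to $G$, put
\[ F(P)=E(N_P(\Q)\bs\Lambda)\times N_P(\R)\bs M. \]
If $P\subset Q$, then $N_Q\subset N_P$ and there is a projection $F(Q)\to F(P)$. Left multiplication by $\gamma\in\Lambda$ maps $F(P)$ to $F(\gamma P\gamma^{-1})$. Let $W$ be the homotopy colimit of the $F(P)$ for $P\neq G$. It is glued from the spaces $\sigma\times F(P_k)$, and it receives a $\Lambda$-equivariant map from $\cT\times F(G)$. We put $\partial Y_\Delta=\Delta\bs(\cT\times F(G))$ and let $\widehat Y_\Delta$ be the double mapping cylinder of
\[ Y_\Delta\longleftarrow\partial Y_\Delta\longrightarrow\Delta\bs W. \]
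Relative homology for $\partial Y_\Delta\to Y_\Delta$ is formed with the mapping cylinder. By Lemma \ref{corners} (2) it is the $\Delta$-equivariant homology of $(\overline M,\partial\overline M)$. By excision
\begin{equation}\label{excision}
H_*(Y_\Delta,\partial Y_\Delta)\cong H_*(\widehat Y_\Delta,\Delta\bs W).
\end{equation}
Filtering by the skeleta of $\cT$ gives a spectral sequence
\begin{equation}\label{ss}
E^1_{k,j}=\bigoplus_{\sigma\bmod\Delta}H_j\big(\Delta_{P_0}\bs F(P_k)\big)\Longrightarrow H_{k+j}(\Delta\bs W),
\end{equation}
where $\sigma$ runs through $k$-simplices. There is a similar one for $\partial Y_\Delta$, with $F(G)$ in place of $F(P_k)$. Write $N=N_{P_k}$ and $\Delta_N=\Delta\cap N(\Q)$. The group $\Delta_{P_0}/\Delta_N$ acts freely on the set $N(\Q)\bs\Lambda$. Hence $\Delta_{P_0}\bs F(P_k)$ is the homotopy quotient of $N(\R)\bs M$ by $\Delta_{P_0}/\Delta_N$.

\begin{lemma}\label{small}
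If $\Gamma$ is arithmetic, then $H_i(\Gamma\bs W,\Z)=0$ for $i\geq n-1$.
\end{lemma}
\begin{proof}
The group $\Gamma_{P_0}/\Gamma_N$ is discrete in $(P_k/N)(\R)$, so it acts freely and properly on $N(\R)\bs M$. Its homotopy quotient is therefore the manifold $\Gamma_{P_0}N(\R)\bs M$. As $\Gamma_{P_0}N(\R)\subset P_0^1$, the decomposition \eqref{langlands} identifies this manifold with
\[ \big(\Gamma_{P_0}N(\R)\bs M_{P_0}\big)\times A_{P_0}. \]
We have $\dim A_{P_0}\geq k+1$ and $\dim N\geq1$. So the first factor has dimension at most $n-k-2$, and $E^1_{k,j}=0$ in \eqref{ss} for $k+j>n-2$.
\end{proof}

\begin{lemma}\label{acyclic}
If $\Delta$ is ample, then $Y_\Delta\to\widehat Y_\Delta$ is an isomorphism on rational homology. If $\Delta=\Lambda$, it is an isomorphism on integral homology.
\end{lemma}
\begin{proof}
We use integral coefficients if $\Delta=\Lambda$ and rational coefficients otherwise. It suffices to prove the assertion for $\partial Y_\Delta\to\Delta\bs W$, and so, by \eqref{ss}, for each of the maps
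\[ \Delta_{P_0}\bs F(G)\to\Delta_{P_0}\bs F(P_k). \]
Put $M'=N(\R)\bs M$ and $\Delta'=\Delta_{P_0}/\Delta_N$. As $M\to M'$ is a weak equivalence, we have to consider $H_*^{\Delta_{P_0}}(M')\to H_*^{\Delta'}(M')$. This is the edge map of the Hochschild--Serre spectral sequence with terms $H_i^{\Delta'}(M',H_j(\Delta_N))$. We show that these terms vanish for $j>0$.

The group $\Delta_N$ is an increasing union of lattices in $N(\R)$. By Nomizu's theorem \cite{No}, its real homology is naturally the homology of $\Lie N(\R)$. If $\Delta=\Lambda$, then $\Delta_N=N(\Q)$ is nilpotent and uniquely divisible, so its integral homology in positive degrees is already a $\Q$-vector space. In both cases $V=H_j(\Delta_N)$ is a finite-dimensional $\Q$-vector space.

Choose a cocharacter $\lambda$ of $P_k\cap G^\der$ which is central in $P_k/N$ and has positive weights on $\Lie N$. Choose $a>1$ with $z=\lambda(a)\in\Delta$. The parabolic subgroup $P_0/N$ contains the centre of $P_k/N$, so $z$ defines a central element of $\Delta'$. Its eigenvalues on $V$ are positive powers of $a$. It acts trivially on the homology of $M'$, because it lies in the connected group $\lambda(\R_{>0})$. Hence $z-1$ is invertible on $H_t(M',\Q)\otimes V$. A central element acts as the identity on group homology, so
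\[ H_s\big(\Delta',H_t(M',\Q)\otimes V\big)=0\quad\text{for all }s,t. \]
Therefore $H_*^{\Delta'}(M',V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycle}]
We treat both parts together, with coefficients as in the last proof.

Suppose first that $G$ is reductive. By Lemma \ref{small}, \eqref{excision} and Lemma \ref{corners},
\[ H_n(\widehat Y_\Gamma,\Z)\cong H_n(Y_\Gamma,\partial Y_\Gamma;\Z)\cong H_n(\Gamma\bs\overline M,\Gamma\bs\partial\overline M;\Z). \]
The right hand side has a basis consisting of the relative fundamental classes of the components. We define $[C]$ as the image of the class of $C$ under
\[ H_n(\widehat Y_\Gamma)\longrightarrow H_n(\widehat Y_\Delta)\xleftarrow{\ \cong\ }H_n(Y_\Delta), \]
where the isomorphism is that of Lemma \ref{acyclic}. By naturality of \eqref{excision}, the class $[C]$ and the relative fundamental class of $C$ have the same image in $H_n(Y_\Delta,\partial Y_\Delta)$.

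By Lemma \ref{corners} (3), integration of $\omega_M$ is a $\Delta$-invariant cocycle on the smooth singular simplices of $\overline M$. It vanishes on simplices contained in $\partial\overline M$, since their Jacobian is zero. It therefore defines a lift of $\cS(\omega_M)$ to $H^n(Y_\Delta,\partial Y_\Delta;\R)$. Pulled back to $\Gamma$, this lift takes the value $\int_C\omega_M$ on the relative fundamental class of $C$. This proves the period formula.

In particular, $[C]$ comes from that generator of $H_n$ of the corresponding component of $\widehat Y_\Gamma$ whose period is positive. So it does not depend on $K_\infty$. If $C$ is compact, then $\cT$ is empty and $\widehat Y_\Delta=Y_\Delta$.

Now let $G$ have unipotent radical $U$ of dimension $u>0$, and put $R=G/U$. The groups $M$ and $\Lambda$ are the preimages of the corresponding groups $M_R$ and $\Lambda_R$. The image $\bar\Gamma$ of $\Gamma$ in $R$ is arithmetic. The image $\bar\Delta$ of $\Delta$ is ample, because cocharacters lift to a Levi subgroup. Up to homotopy,
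\[ q:Y_\Delta\to Y_{\bar\Delta} \]
is a fibration whose fibre is the classifying space of $\Delta\cap U(\Q)$. As above, the homology of the fibre vanishes in degrees $>u$, and in degree $u$ it is a local system $\mathcal H$ of one-dimensional $\Q$-vector spaces. The top row of the Serre spectral sequence gives a Gysin map
\[ q^!:H_{n-u}(Y_{\bar\Delta},\mathcal H)\to H_n(Y_\Delta). \]

A Levi decomposition gives $\m=\m_R\ltimes\Lie U(\R)$ and $\omega_M=\omega_R\wedge\omega_U$. The form $\omega_U$ is closed, because $\m_R$ acts on $\Lie U(\R)$ with trace zero. Pairing with $\cS(\omega_U)$ embeds $\mathcal H$ into the constant system $\R$, so $\mathcal H$ is constant. The manifold $C$ is fibred over a component $\bar C$ of $\bar\Gamma\bs M_R$ with compact nilmanifolds as fibres. These all have the same $\omega_U$-volume $v$, since $M$ acts on $\Lie U(\R)$ with determinant $\pm1$. Their fundamental classes form a section $\phi$ of $\mathcal H$. We put
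\[ [C]=q^!([\bar C]\otimes\phi). \]
This does not involve the Levi decomposition. By naturality of the Gysin map it is the image of the fundamental class if $C$ is compact. Finally $\cS(\omega_M)=q^*\cS(\omega_R)\cup\cS(\omega_U)$, and the projection formula gives
\[ \langle\cS(\omega_M),[C]\rangle=v\,\langle\cS(\omega_R),[\bar C]\rangle=v\int_{\bar C}\omega_R=\int_C\omega_M.\qedhere \]
\end{proof}

\subsection{The periods at finite places}
If $G$ is not unimodular, then $H^d(\g,\Q_p)=0$, so we twist the coefficients by $\delta$. Let $\cG\subset G(\Q_p)$ be an open uniform pro-$p$ subgroup. We use three results of Lazard (\cite{La} V.2.2.6, V.2.3.10, V.2.5.8).
\begin{itemize}
\item The ring $H^*(\cG,\F_p)$ is the exterior algebra on $H^1(\cG,\F_p)$.
\item Continuous cohomology with values in $\Q_p(\delta)$ can be computed with locally analytic cochains.
\item The group $\cG$ is a Poincar\'e group of dimension $d$ with orientation character $\delta$.
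\end{itemize}
Thus $H^d(\cG,\Z_p(\delta))\cong\Z_p$. Let $\eta_\cG$ be a generator. Corestriction is bijective in this degree, so the restriction of $\eta_\cG$ to an open subgroup is the index times a generator.

Let $f$ be a normalized locally analytic inhomogeneous $d$-cocycle. It vanishes when one argument is $1$. Hence its Taylor series in exponential coordinates is a multilinear form $f_0$ plus terms of higher order. The rule
\[ \Laz(f)(X_1,\dots,X_d)=\sum_{s\in S_d}\operatorname{sgn}(s)f_0(X_{s(1)},\dots,X_{s(d)}) \]
defines the differentiation map
\[ \Laz:H^d(\cG,\Q_p(\delta))\to H^d(\g,\Q_p(\delta))=\textstyle\bigwedge^d\g^\vee\otimes\Q_p. \]
For $\delta=1$ it is Lazard's isomorphism by \cite{HK2}. In that case the next result is the local theorem of \cite{HK}, which is deduced there from the integral Lazard isomorphism of \cite{HKN}. We give a direct argument.

\begin{prop}\label{padic}
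The form $\nu=\Laz(\eta_\cG)$ is non-zero, and $|\nu|_p(\cG)=1$.
\end{prop}
\begin{proof}
Let $e_1,\dots,e_d$ be a basis of a $\Z_p$-Lie lattice $\mathfrak l\subset\g\otimes\Q_p$. For large $m$ the group $\cG_m=\exp(p^m\mathfrak l)$ is a uniform subgroup of $\cG$, and $[\cG:\cG_m]=p^{md+b}$ with $b$ independent of $m$. Since $\exp$ has Jacobian $1$ at the origin,
\[ |\nu|_p(\cG)=p^{b}\,|\nu(e_1,\dots,e_d)|_p. \]
So we have to show that $\nu(e_1,\dots,e_d)$ has valuation $b$.

Represent $\eta_\cG$ by a cocycle $f$ as above. Choose $a\geq 1$ such that $p^{a-1}f_0$ is integral on $\mathfrak l$, and fix $k>a+|b|$. Let $x_1,\dots,x_d:\cG_m\to\Z_p$ be the coordinates of $p^{-m}\log$. For $m$ large, the $x_i$ are homomorphisms modulo $p^k$ and $\delta\equiv1\pmod{p^k}$ on $\cG_m$. Moreover $p^{a-md}f$ is integral on $\cG_m^d$, and
\[ p^{a-md}f\equiv\sum_{i_1,\dots,i_d}p^af_0(e_{i_1},\dots,e_{i_d})\,x_{i_1}\cup\dots\cup x_{i_d}\pmod{p^k}. \]
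In cohomology the $x_i$ anticommute and $p\,x_i^2=0$. Hence the class of the right hand side is $p^a\nu(e_1,\dots,e_d)\,x_1\cdots x_d$. The product $x_1\cdots x_d$ is non-zero modulo $p$, so it generates
\[ H^d(\cG_m,\Z/p^k)=H^d(\cG_m,\Z_p(\delta))/p^k\cong\Z/p^k. \]
On the other hand, the class of $p^{a-md}f$ in the torsion-free module $H^d(\cG_m,\Z_p(\delta))$ is $p^{a-md}[\cG:\cG_m]=p^{a+b}$ times a generator. As $k>a+b$, the claim follows.
\end{proof}

\begin{defn}
Define $\pi(\cG,\omega)\in\Q_p^*/\Z_p^*$ by $\Laz^{-1}(\omega)=\pi(\cG,\omega)\eta_\cG$. Let $\mu^\coh_\omega$ be the left Haar measure on $G(\Q_p)$ with $\mu^\coh_\omega(\cG)=|\pi(\cG,\omega)|_p$.
\end{defn}
Proposition \ref{padic} says that $\mu^\coh_\omega=|\omega|_p$. In particular it does not depend on $\cG$.

\subsection{The global formula}
\begin{defn}
With $K$ and $\Gamma_1,\dots,\Gamma_t$ as in Section \ref{notation}, the \emph{cohomological Tamagawa number} of $G$ is
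\[ \tau^\coh(G)=\frac1{L^*}\Big(\sum_{i=1}^t\pi(\Gamma_i,\omega)\Big)\prod_pL_p(1)\mu^\coh_\omega(K_p). \]
\end{defn}

\begin{thm}\label{global}
For every connected linear algebraic group $G$ over $\Q$ one has
\[ \tau(G)=h\,\tau^\coh(G). \]
In particular $\tau^\coh(G)$ is independent of $K$ and $\omega$.
\end{thm}
\begin{proof}
Combine Lemma \ref{mass} with Theorem \ref{cycle} and Proposition \ref{padic}.
\end{proof}

\begin{rem}
Let $G$ be reductive and anisotropic, and put $\Gamma=\Lambda\cap K$. The convergence factors of \cite{HK} differ from ours by an absolutely convergent Euler product and give the same measure. If $G(\Q)K$ is a subgroup of $G(\A_f)$, of index $c_\Gamma$, then comparing volumes gives $h\sum_i\pi(\Gamma_i,\omega)=c_\Gamma\pi(\Gamma,\omega)$. We recover the formula $\tau(G)=c_\Gamma\tau^\coh(G,\Gamma)$ of \cite{HK}. This covers tori and groups with strong approximation. In general the sum over $i$ cannot be dispensed with.
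\end{rem}

\begin{example}\label{eleven}
Let $G$ be the norm one group of the quaternion algebra ramified at $11$ and $\infty$, and let $K$ come from a maximal order. Then $t=2$, and the $\Gamma_i$ have orders $4$ and $6$. Hence
\[ \tau(G)/\tau^\coh(G,\Gamma)=\#\Gamma\cdot\big(\tfrac14+\tfrac16\big)\in\big\{\tfrac53,\tfrac52\big\}, \]
which is not an integer.
\end{example}

\section{Integral periods in the case of reductive groups}

In this section $G$ is reductive. Let $M^0$ be the identity component of $M$, let $\Lambda^0=\Lambda\cap M^0$, and let $Y^0$ be the homotopy quotient of $M^0$ by $\Lambda^0$. It is a component of $Y$. Right translation by $M$ permutes the components of $Y$ transitively. It preserves $\omega_M$, since $\delta=1$.

\subsection{The Stokes isomorphism}
We use the theorem of Borel and Yang (\cite{BY} Theorem 2.1). It states that if $H$ is a simply connected, absolutely almost simple group over a number field $k$, then
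\[ H^*_{\mathrm{cont}}(H(k\otimes\R),\R)\to H^*(H(k),\R) \]
is an isomorphism.

\begin{prop}\label{stokes}
The map $\cS:H^*(\m,\R)\to H^*(Y^0,\R)$ is an isomorphism.
\end{prop}
\begin{proof}
First let $G=\Res_{k/\Q}H$ with $H$ as above. Then $M$ and $K_\infty$ are connected, and up to homotopy $Y$ is a principal $K_\infty$-bundle over the classifying space of $H(k)$. Let $\mathfrak k=\Lie K_\infty$. The Stokes map sends the Hochschild--Serre spectral sequence of $\mathfrak k\subset\m$ to the spectral sequence of this bundle. On the second page it is
\[ H^*(\m,\mathfrak k)\otimes H^*(\mathfrak k)\to H^*(H(k),\R)\otimes H^*(K_\infty,\R). \]
This is bijective by the theorems of van Est and Borel--Yang. By the K\"unneth formula the proposition holds for all simply connected semisimple groups.

In general, let $G^{\mathrm{sc}}$ be the simply connected cover of $G^\der$, and let $Z$ be the largest $\Q$-anisotropic central torus of $G$. The group $\Gamma_Z=\Lambda\cap Z(\R)^0$ is a cocompact lattice in $Z(\R)^0$. Let $\widetilde Y$ be the homotopy quotient of $\widetilde M=G^{\mathrm{sc}}(\R)\times Z(\R)^0$ by $\widetilde\Lambda=G^{\mathrm{sc}}(\Q)\times\Gamma_Z$. By the first case the composite
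\[ H^*(\m,\R)\to H^*(Y^0,\R)\to H^*(\widetilde Y,\R) \]
is bijective. It remains to show that the second map is injective.

The image $\Lambda'$ of $\widetilde\Lambda$ in $\Lambda^0$ is normal with abelian quotient, because commutators lift to $G^{\mathrm{sc}}(\Q)$. The quotient is a torsion group. Indeed, $\Lambda$ maps into the unit group of the torus $G/G^\der$, in which the image of $\Gamma_Z$ has finite index, and the cokernel of $G^{\mathrm{sc}}(\Q)\to G^\der(\Q)$ has finite exponent. Hence $H_*(Y^0,\Q)$ is the space of coinvariants of $H_*^{\Lambda'}(M^0,\Q)$. The latter equals $H_*(\widetilde Y,\Q)$, since $\widetilde\Lambda\to\Lambda'$ has finite kernel and $\widetilde M\to M^0$ is a finite covering of connected Lie groups. So $\widetilde Y\to Y^0$ is surjective on rational homology.
\end{proof}

\subsection{The integral structure}
The group $\Lambda$ is in general not finitely generated, so Proposition \ref{stokes} does not by itself produce integral classes. We obtain them from algebraic $K$-theory.

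\begin{thm}\label{lattice}
For every $j$, the image of $H^j(Y^0,\Z)$ is a lattice in $H^j(Y^0,\R)$, and $H_j(Y^0,\Z)$ modulo torsion is the dual lattice.
\end{thm}

Let $E$ be a totally imaginary number field, and let $\mathcal Z_E$ be the union over $N$ of the homotopy quotients of $\GL_N(E\otimes\R)$ by $\SL_N(E)$.

\begin{lemma}\label{ktheory}
The real cohomology of $\mathcal Z_E$ is spanned by integral classes.
\end{lemma}
\begin{proof}
The space $\mathcal Z_E$ is the homotopy fibre of $B\SL(E)\to BU^{s}$, where $s$ is the number of complex places. The plus construction is acyclic, so $\mathcal Z_E$ has the integral homology of the homotopy fibre $\mathcal F$ of $B\SL(E)^+\to BU^s$. This is the infinite loop space of a connected spectrum $\mathbf F$, and there are exact sequences
\[ \pi_{j+1}(BU)^s\to\pi_j(\mathcal F)\to\pi_j(B\SL(E)^+). \]
The last group is $0$ for $j=1$ and $K_j(E)$ for $j\geq2$. By the theorems of Quillen \cite{Qu} and Borel \cite{Bo} and the localization sequence, $K_j(E)$ is finitely generated for odd $j\geq3$ and torsion for even $j\geq2$. Hence $\pi_j(\mathcal F)$ is finitely generated for odd $j$ and torsion for even $j$.

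The positive stable stems are finite. So the kernel and cokernel of the Hurewicz map $\pi_j(\mathbf F)\to H_j(\mathbf F,\Z)$ have finite exponent. Consequently every homomorphism $\pi_j(\mathcal F)\to\Z$ has a non-zero multiple which is induced by a class in $H^j(\mathcal F,\Z)$. Such classes define a rational equivalence from $\mathcal F$ to a product of spaces $K(\Z,j)$, with finitely many factors for each $j$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
The complex span $I$ of the integral classes is a subalgebra of $H^*(Y^0,\C)=H^*(\m,\C)$. We show that it contains a set of generators.

The invariant polynomials of degree $j$ on $\g_\C$ are spanned by the functions $\tr\rho(X)^j$, where $\rho$ runs through the representations of $G_{\overline\Q}$. By transgression, $H^*(\m,\C)$ is therefore generated by $H^1$ and the forms
\[ \beta_{\rho,j}=\tr\big((\rho^{-1}d\rho)^{2j-1}\big),\qquad j\geq2. \]
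The classes in $H^1$ are pulled back from the space $Y^0$ of the torus $G/G^\der$. By Dirichlet's unit theorem that space has the homotopy type of a compact torus. So they lie in $I$.

Adding $\det\rho^{-1}$ to $\rho$ does not change $\beta_{\rho,j}$. We may thus assume that $\rho$ comes from a homomorphism $G\to\Res_{E/\Q}\SL_N$ and an embedding $E\to\C$, with $E$ totally imaginary. This gives a map $Y^0\to\mathcal Z_E$. The invariant forms $\tr((g^{-1}dg)^{2j-1})$ are compatible in $N$, so they define a class in $H^{2j-1}(\mathcal Z_E,\C)$. Its pull-back is $\cS(\beta_{\rho,j})$, which lies in $I$ by Lemma \ref{ktheory}.

Thus $I$ is the whole algebra. The space $H_j(Y^0,\Q)$ has finite dimension $b$ by Proposition \ref{stokes}. Choosing $b$ linearly independent integral classes embeds $H_j(Y^0,\Z)$ modulo torsion into $\Z^b$. The universal coefficient theorem gives the remaining assertion.
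\end{proof}

\begin{rem}
The theorem fails for every non-reductive group. In the proof of Theorem \ref{cycle} the section $\phi$ can be divided by any integer, so $[\Gamma]$ is infinitely divisible.
\end{rem}

\subsection{The Tamagawa number formula for reductive groups}
By Proposition \ref{stokes} and Theorem \ref{lattice}, the group $H_n(\,\cdot\,,\Z)$ modulo torsion of each component of $Y$ is infinite cyclic.

\begin{defn}
The \emph{fundamental class} $[Y]$ is the sum, over the components of $Y$, of the generators on which $\cS(\omega_M)$ is positive. We put
\[ \pi(G,\omega)=\langle\cS(\omega_M),[Y]\rangle,\qquad
\tau^{\mathrm{int}}(G,K)=\frac{\pi(G,\omega)}{L^*}\prod_pL_p(1)\mu^\coh_\omega(K_p). \]
\end{defn}
The periods at all places now have the same form. Each compares $\omega$, through an isomorphism with Lie algebra cohomology, with a generator of integral cohomology in top degree.

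\begin{thm}\label{integral}
Let $G$ be any connected reductive group over $\Q$. For every arithmetic subgroup $\Gamma\subset G(\Q)$ there is a positive integer $\deg\Gamma$ with $[\Gamma]=\deg\Gamma\cdot[Y]$ modulo torsion. One has
\[ \tau(G)=c_K\,\tau^{\mathrm{int}}(G,K),\qquad c_K=h\sum_{i=1}^t\deg\Gamma_i\in\Z_{>0}. \]
\end{thm}
\begin{proof}
The part of $[\Gamma]$ on a component $Y'$ of $Y$ is an integer multiple of the positive generator. By Theorem \ref{cycle} its period is the volume of the part of $\Gamma\bs M$ lying over $Y'$. This volume is positive. By right translation, both it and the period of the generator are independent of $Y'$. This gives the first claim. It follows that $\pi(\Gamma_i,\omega)=\deg\Gamma_i\cdot\pi(G,\omega)$, and we apply Theorem \ref{global}.
\end{proof}

\begin{cor}\label{shape}
Let $\Sha(G)$ be the set of everywhere locally trivial classes in $H^1(\Q,G)$. Then
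\[ \tau^{\mathrm{int}}(G,K)=\frac{\#\Pic(G)}{c_K\,\#\Sha(G)}. \]
\end{cor}
\begin{proof}
One has $\tau(G)=\#\Pic(G)/\#\Sha(G)$ by \cite{Sa} \S10 and Weil's conjecture, for which see \cite{Ko} and \cite{PR} Section 5.3.
\end{proof}

\begin{example}
Let $G$ be a torus and let $K$ be maximal. Then $t=1$ and $\Gamma_1=\Lambda$, so $c_K$ is the class number. If the $\Q$-rank is zero, the denominator in Corollary \ref{shape} is the order of the Bloch--Kato Shafarevich group, by \cite{HK} Section 2. The corollary is then the form of the Bloch--Kato conjecture proved there.
\end{example}

\subsection{Comparison with $K_2$ in the case of Bianchi groups}
We end by computing $c_K$, away from $2$ and $3$, for a family of isotropic groups. Let $F$ be an imaginary quadratic field, let $G=\Res_{F/\Q}\SL_2$ and let $K=\SL_2(\widehat\cO_F)$. Then $M=\SL_2(\C)$ and $\Lambda=\SL_2(F)$. By strong approximation $c_K=\deg\Gamma$ for $\Gamma=\SL_2(\cO_F)$. We write $x\sim y$ if $x/y$ is a unit in $\Z[1/6]$.

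Let $v\in H^3(\Lambda,\R)$ be the class of the hyperbolic volume form. Up to a power of $2$ it is the Bloch--Wigner regulator composed with the map $H_3(\Lambda,\Z)\to K_3^{\mathrm{ind}}(F)$, which is surjective by \cite{HT}. Hence $v(H_3(\Lambda,\Z))=R\Z$, where $R$ is, up to a power of $2$, the regulator of a generator of $K_3(F)$ modulo torsion. Humbert's formula and Lichtenbaum's formula, which is known for $F$ (see \cite{BdJ}), give
\begin{equation}\label{humbert}
\vol(\Gamma\bs\mathbb H^3)=2\pi|\zeta_F'(-1)|\sim\#K_2(\cO_F)\cdot R.
\end{equation}

\begin{prop}
One has $c_K\sim\#K_2(\cO_F)$.
\end{prop}
\begin{proof}
Up to homotopy, $q:Y\to B\Lambda$ is an oriented $S^3$-bundle with Euler class $c_2$. By Proposition \ref{stokes}, $H^*(Y,\R)$ is the exterior algebra on $q^*v$ and a class $\theta$ of degree $3$ with value $1$ on the fibre. The degree is not changed by scaling $\omega_M$ with a real number, so we may assume $\cS(\omega_M)=q^*v\cup\theta$. Then $\pi(\Gamma,\omega)=\frac12\vol(\Gamma\bs\mathbb H^3)$. By \eqref{humbert} we have to show $\pi(G,\omega)\sim R$.

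The Gysin map $H_3(\Lambda,\Z)\to H_6(Y,\Z)$ shows that $R\in\pi(G,\omega)\Z$. Conversely, let $w$ be the largest integer dividing the class $[S^3]$ of the fibre in the lattice $H_3(Y,\Z)$ modulo torsion. There is an integral class $\theta'$ with value $w$ on the fibre, and $\theta-\theta'/w$ is a multiple of $q^*v$. Hence
\[ \cS(\omega_M)=\frac Rw\;q^*(v/R)\cup\theta'. \]
As $v/R$ is integral, $\pi(G,\omega)\in(R/w)\Z$.

It remains to see that no prime $p\geq5$ divides $w$. By Grothendieck's theorem \cite{Gr}, the class $c_2\in H^4(\Lambda,\Z/p^k)$ is killed by $a^2-1$ for every value $a$ of the $p$-adic cyclotomic character on $\mathrm{Gal}(\overline F/F)$. As $F$ is imaginary quadratic and $p\geq5$, one of these numbers is a unit. So $c_2$ vanishes modulo $p^k$, and some class in $H^3(Y,\Z/p^k)$ has value $1$ on the fibre. If $p$ divided $w$, we would have $e[S^3]=pe\,x$ for some $e\geq1$ and $x\in H_3(Y,\Z)$. Evaluating gives $e\in pe\,\Z/p^k$, which is false for large $k$.
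\end{proof}

\begin{rem}
For a general reductive group one would like to express $c_K$, up to local factors, through the Shafarevich groups of the Artin--Tate motives attached to $G$. Besides the Bloch--Kato formula for these motives, this requires the index of the products of $K$-theoretic classes in the lattice of Theorem \ref{lattice}. We do not know this index in general.
\end{rem}

\end{document}
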